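\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\aB}{a_{\text{B}}}
\newcommand{\aBF}{a_{\text{BF}}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\RC}{\mathcal{R}}
\newcommand{\KC}{\mathcal{K}}
\newcommand{\NTF}{N_{\text{TF}}}

\begin{document}

\title{Exact scaling laws for the mean-field collapse of trapped
boson-fermion mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The critical particle number of a trapped boson-fermion mixture is derived
from the Gross-Pitaevskii equation coupled to Thomas-Fermi fermions, with the
kinetic energy of the bosons retained and without an ansatz for the densities.
For boson-fermion attraction we prove a closed expression that gives the
critical number up to constant factors, uniformly for all small scattering
lengths. In three regimes we also determine the coefficient. There the
critical number is proportional to $|\aB|^{-1}$, to $|\aBF|^{-5/3}$, and to
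$\aB^{13/2}|\aBF|^{-25/2}$, and at leading order it is independent of the
number ratio and of the fermion trap. Below these thresholds a metastable
state exists, and above them there is no nodeless stationary state at all. A
boson-fermion repulsion leaves the threshold of a dilute attractive condensate
unchanged at leading order.
\end{abstract}

\maketitle

Degenerate mixtures of bosonic and fermionic atoms \cite{exp} collapse when
the attraction between the atoms is too strong, as was observed for
${}^{40}$K/${}^{87}$Rb \cite{collapse}. The particle number at which this
happens limits sympathetic cooling, and it has been used to determine the
boson-fermion scattering length \cite{Modugno}. One would therefore like to
know exactly how it depends on the interactions.

Roth and Feldmeier \cite{RF} solved the mean-field equations numerically for
up to $10^6$ atoms of each species. For $\aB\ge0>\aBF$ they fitted
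\begin{equation}\label{fit}
N_{\text{cr}}\approx0.283\,|\aBF|^{-1.78}+0.374\,\aB^{2.36}|\aBF|^{-5.69}
\end{equation}
in oscillator units, and they gave two further fits for $\aB<0$. Roth
\cite{Roth} extended the numerical study to unequal particle numbers. The
analytic treatments drop the kinetic energy of the bosons, expand in the boson
density, or assume Gaussian profiles
\cite{Molmer,Miyakawa,Chui,Karpiuk,Rothel}. Their best known prediction is
$N_{\text{cr}}\propto|\aBF|^{-12}$, which agrees with numerical results for
K/Rb \cite{Modugno}. These treatments come without error estimates. A
stability transition has been proved from the many-body Hamiltonian
\cite{Cardenas}, but in a different limit with regular interaction potentials.
In this paper we prove scaling laws for the critical number of the full
functional of Ref.~\cite{RF} and establish the range in which each one holds.

We set $\hbar=m_{\text B}=\omega_{\text B}=1$. The system consists of $N$
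bosons in the potential $V=r^2/2$ and $\alpha N$ fermions in the potential
$\kappa V$, with $N$ treated as a continuous parameter. In terms of the
densities $\rho=\Phi^2$ and $n$ the energy is
\begin{equation}
E[\Phi,n]=H(\Phi)+\int\Big[\frac g2\rho^2+h\rho n+\kappa Vn+f(n)\Big],\qquad
H(\Phi)=\int\Big[\frac12|\nabla\Phi|^2+V\Phi^2\Big].
\end{equation}
Here $g=4\pi\aB$, $h=2\pi\aBF(1+1/m_{\text F})$,
$f(n)=\frac35c^{-2/3}n^{5/3}$, and $c=(2m_{\text F})^{3/2}/6\pi^2$. The
Legendre transform of $f$ is the pressure $P(e)=\frac25c\,e_+^{5/2}$, where
$e_+=\max(e,0)$. For $h<0$ we write $b=-h$. The positive constants $\alpha$,
$\kappa$, $m_{\text F}$ are arbitrary but fixed. All three equal one for the
symmetric mixture of Ref.~\cite{RF}.

We write $A\lesssim B$ if $A\le CB$ with a constant independent of $g$, $h$,
and $N$. The symbol $\asymp$ denotes such bounds in both directions, and
$A\sim B$ means $A/B\to1$. The space $\Sigma$ with norm $H^{1/2}$ is embedded
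in $L^6$, and compactly in $L^p$ for $2\le p<6$.

A \emph{stationary state} is a solution with $0\le\Phi\in\Sigma$ and the
prescribed particle numbers of
\begin{equation}\label{EL}
\big(-\tfrac12\Delta+W\big)\Phi=\mu\Phi,\qquad W=V+g\rho+hn,\qquad
n=c\,e_+^{3/2},\qquad e=\nu-\kappa V-h\rho .
\end{equation}
It is \emph{metastable} if no pair $(\tilde\Phi,\tilde n)$ with the same
particle numbers and with $\tilde\Phi$ close to $\Phi$ in $\Sigma$ has lower
energy. Let $N_-$ be the largest number such that a metastable state exists
for every $N<N_-$. Let $N_+\ge N_-$ be the supremum of all $N$ that admit a
stationary state, stable or not. We estimate both, so the results do not depend
on which of them is called the critical number. The free Fermi gas has density
$n_0$, chemical potential $\nu_0\asymp N^{1/3}$, and energy
$E_0\asymp N^{4/3}$.

We begin with estimates for an arbitrary stationary state. They hold for
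$h<0$, and for $h\ge0$ under the conditions
\begin{equation}\label{dilute}
g<0,\qquad hN^{1/6}\le\eta ,
\end{equation}
where $\eta$ is a small constant. For $h<0$ the normalization of $n$ gives
$\nu\le\nu_0$. For $h\ge0$ it gives $\nu^3\lesssim N+h\nu^{1/2}N$, so that
again $\nu\lesssim N^{1/3}$. In both cases the derivative of $W$ at fixed
$\rho$ satisfies
$\partial_rW=r(1-\frac32\kappa ch\,e_+^{1/2})\ge r/2$.

By elliptic regularity $\Phi$ is $C^3$, positive, and tends to zero at
infinity. We use the moving-plane theorem \cite{LiNi}: a positive decaying
solution of $\Delta\Phi=F(|x|,\Phi)$ is radial with $\Phi'<0$ for $r>0$ if $F$
is $C^1$, strictly increasing in $|x|$, and nondecreasing in $\Phi$ for large
$|x|$ and small $\Phi$. Thus $\rho$ decreases with $r$, and for $h<0$ so do $e$
and $n$.

\emph{(A) Chemical potential.} Since $\Phi>0$, the number $\mu$ is the lowest
eigenvalue of $-\frac12\Delta+W$. The trial function
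$r^{-1}\sin[\pi(r-r_0)/d]$ on a shell gives, for $r_0\ge0$ and $d>0$,
\begin{equation}\label{shell}
\mu\le\frac{\pi^2}{2d^2}+\sup_{r_0<r<r_0+d}W .
\end{equation}

\emph{(B) Core.} Let
$D=-\partial_\rho W=-g+\frac32ch^2e_+^{1/2}$. Put $D_0=D$ for $h<0$ and
$D_0=|g|\le D$ for $h\ge0$. Then for all $r$
\begin{equation}\label{core}
r^2\rho\,D_0\lesssim1 .
\end{equation}
To prove this we note that $y=-\Phi'/\Phi>0$ obeys $y'+2y/r-y^2=2(\mu-W)$.
Differentiation yields
\[
-\frac{(r^2\rho y')'}{r^2\rho}+\frac{2y}{r^2}=2W'
=2\partial_rW+4\rho Dy\ge4\rho D_0y .
\]
Multiply by $r^2\rho\chi^2/y$, where $\chi$ is a bump function supported in
$R/2<r<R$, and integrate by parts. Since
$2\chi\chi'y'/y-\chi^2y'^2/y^2\le\chi'^2$,
\[
4\int\rho^2D_0\chi^2r^2\,dr\le\int\rho\,(\chi'^2+2\chi^2/r^2)\,r^2dr .
\]
Both $\rho$ and $D_0$ are nonincreasing. Hence $X=r^2\rho D_0$ satisfies
$X(R)\rho(R)\lesssim\rho(R/2)$ whenever $X(R)>0$. Multiplying by $R^2D_0(R)$
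gives $X(R)^2\lesssim X(R/2)$. As $X$ is bounded above, taking the supremum
over $R$ proves \eqref{core}.

\emph{(C) Tail.} Let $r_0>0$ and $R^2=C[r_0^2+r_0^{-2}+g_+\rho(r_0)]$ with a
sufficiently large constant $C$. Then
\begin{equation}\label{tail}
\rho(r')\le\rho(r)\exp[-(r'^2-r^2)/2]\quad(r'\ge r\ge R),\qquad
\int_{r>r_0}\rho\lesssim\rho(r_0)R^3 .
\end{equation}
Indeed, $Y=W-g_+\rho$ satisfies $Y'\ge r/2$. Equation \eqref{shell} with
$d=r_0$ gives $\mu\le\pi^2/2r_0^2+Y(2r_0)+g_+\rho(r_0)$. Therefore
$W-\mu\ge r^2/8$ for $r\ge R$. There $\exp(-r^2/4)$ is a supersolution of
\eqref{EL}, and the maximum principle gives \eqref{tail}.

\emph{(D) Fermions.} Let $h=-b<0$ and $|g|,b\le1$. Define
\begin{equation}
s=g/b^{5/3},\qquad \xi=g_+/b,\qquad k=g_+/b^2,\qquad E_c=(2k/3c)^2 .
\end{equation}
For $g>0$ the function $D$ changes sign at $e=E_c$, which is the stability
limit of the homogeneous mixture \cite{Viverit}. Wherever $e\ge4E_c$ we have
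\begin{equation}\label{D}
D\ge|g|,\qquad D\ge\tfrac34cb^2e^{1/2}.
\end{equation}
If also $e\ge2\nu_+$, then $b\rho\ge e-\nu\ge e/2$, and \eqref{core} bounds
$e^{3/2}$. Thus everywhere
\begin{equation}\label{nbound}
n\lesssim\nu_+^{3/2}+k^3+1/(br^2).
\end{equation}
If $\nu\ge\kappa/2$, then $e\ge b\rho$ for $r\le1$. Equations \eqref{core} and
\eqref{D} then give
\begin{equation}\label{high}
\rho\lesssim k^2/b+b^{-5/3}r^{-4/3}\qquad(r\le1,\ \nu\ge\kappa/2).
\end{equation}
If $\nu<\kappa/2$, then $\rho\lesssim N/r^3$ confines the fermions to a radius
$L\lesssim(1+bN)^{1/5}$. Integrating \eqref{nbound} gives
$N\lesssim(1+k^3)L^3+L/b$. Solving for $N$ yields the first of the bounds
\begin{equation}\label{low}
N\lesssim1/b+k^6\xi^{3/2},\qquad N\lesssim|g|^{-3/4}\ \text{ if }g<0
\qquad(\nu<\kappa/2).
\end{equation}
For $g<0$ the first bound implies $L\lesssim1$, and \eqref{core} gives
$e\lesssim1+b/(|g|r^2)$. The geometric mean of the resulting bound on $n$ and
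\eqref{nbound} is $n\lesssim1+b^{1/4}|g|^{-3/4}r^{-5/2}$. Its integral gives
the second bound.

Our second tool is a limit equation for $u=\Phi/\sqrt N$. Put $\gamma=gN$. Put
$\beta=cb^{5/2}N^{3/2}$ for $h<0$ and $\beta=0$ for $h\ge0$. The equation and
its functional are
\begin{equation}\label{limit}
-\tfrac12\Delta u+Vu+\gamma u^3-\beta u^4=\mu u,\quad u>0,\quad\|u\|_2=1,\qquad
\EC(u)=H(u)+\frac\gamma2\int u^4-\frac{2\beta}5\int|u|^5 .
\end{equation}
We say that $\EC$ has a \emph{well} if there is a bounded, weakly closed set
$\KC\subset\{u\in\Sigma:\|u\|_2=1\}$, invariant under $u\mapsto|u|$, with an
interior point $v$ such that $\EC(v)<\inf_{\partial\KC}\EC$. By density we may
take $v\in C_c^\infty$. Minimizing inside a bounded set is a standard way to
construct metastable condensates \cite{BBJV}.

\medskip
\noindent\textbf{Lemma.} \emph{Consider a sequence of parameters with $g\to0$
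and $(\gamma,\beta)\to(\gamma_*,\beta_*)$ finite. Assume either $h<0$ and
$h\to0$, or $h\ge0$, $g<0$, and $N\to\infty$.}

\emph{(i) Suppose that $\beta_*>0$ or $\gamma_*<0$, that \eqref{dilute} holds
if $h\ge0$, and that stationary states exist along the sequence. Then
\eqref{limit} has a solution for $(\gamma_*,\beta_*)$.}

\emph{(ii) If $\EC$ has a well for $(\gamma_*,\beta_*)$, then metastable
states exist for all but finitely many members of the sequence.}

\medskip
\emph{Proof of (i).} Constants may now depend on the sequence. For $h<0$ we
eventually have $\nu\ge\kappa/2$ by \eqref{low}. Indeed, if $\beta_*>0$ the
first bound there is $O(1/b)\ll N$, and if $\gamma_*<0$ the second is $\ll N$.
Equations \eqref{core} and \eqref{high} then give $u^2\lesssim r^{-2}$ for
$r\le1$, for either sign of $h$. By \eqref{tail} the tails are uniformly
Gaussian. Fix $r_0\le1$ so that the ball $r<r_0$ contains at most half of the
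bosons. Then \eqref{tail} gives $u(r_0)\gtrsim1$.

For $h<0$ we use
$|(A+B)_+^{3/2}-B^{3/2}|\lesssim|A|^{3/2}+|A|B^{1/2}$ with $A=\nu-\kappa V$
and $B=b\rho$. Since $N\lesssim b^{-5/3}$, on every fixed ball
\begin{equation}\label{bn}
|bn-\beta u^3|\lesssim bN^{1/2}+b^{3/2}N^{5/6}u\lesssim b^{1/9}(1+u).
\end{equation}
For $h\ge0$ we have $h\rho<\nu$ on the support of $n$, so that
\begin{equation}\label{hn}
0\le hn\le c\nu^{5/2}/\rho\lesssim N^{-1/6}u^{-2}.
\end{equation}
Hence $W$ is bounded above on $r_0/2<r<r_0$, and \eqref{shell} bounds $\mu$
from above. Moreover, $W$ is bounded below on $r>r_0/2$. If $\mu\to-\infty$,
comparison with a decaying exponential would give $u(r_0)\to0$. So $\mu$ is
bounded.

For $h\ge0$ we also need a lower bound on $u$. Equation \eqref{EL} implies
\[
\frac{d}{dr}\Big[\frac{u'^2}2-(V-\mu)u^2-\frac\gamma2u^4+\frac{P(e)}N\Big]
=-\frac{2u'^2}r-ru^2-\frac{\kappa rn}N .
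\]
Integrate out to infinity, where the bracket vanishes, and note that
$\int_0^\infty\kappa rn\,dr\le P(\nu)\lesssim N^{5/6}$. On any fixed interval
$r_0\le r\le L$, the function $m(r)=\sup_{r'\ge r}|u'(r')|$ then satisfies
$m^2\lesssim u^2+mu+N^{-1/6}$, where we used \eqref{tail}. Thus
$|u'|\lesssim u+N^{-1/12}$, and Gronwall's inequality gives $u(L)\gtrsim1$. By
\eqref{hn}, $hn\to0$ locally uniformly.

It remains to bound $A=u(0)$. We use the rescaling argument of Gidas and Spruck
\cite{GS}. Suppose $A\to\infty$ and put $\Theta=\beta A^3-\gamma A^2\gtrsim
A^2$. A subsequence of $u(x/\sqrt\Theta)/A$ converges to a radial solution
$0<v\le1$ on $\mathbb R^3$ of
\[
-\tfrac12\Delta v=F'(v)=\theta v^4+(1-\theta)v^3,\qquad0\le\theta\le1,\quad
F(0)=0 .
\]
Since $rv$ is positive and concave, $v\ge-rv'\ge\frac23r^2F'(v)$. Hence
$v\lesssim r^{-2/3}$. The Pohozaev function
$\frac12r^3v'^2+\frac12r^2vv'+2r^3F(v)$ vanishes at $r=0$ and has the positive
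derivative $r^2(6F-vF')$. It is also bounded above by $Crv^2\to0$, which is a
contradiction. So $u$ is bounded, and a subsequence converges locally in $C^1$
to a solution of \eqref{limit}. The uniform tails preserve the
normalization.\hfill$\square$

\emph{Proof of (ii).} Let $\RC(u)=(\min_nE[\sqrt Nu,n]-E_0)/N$. The part that
involves the fermions is concave and locally bounded in $\rho\in L^{5/2}$, and
hence continuous. So $\RC$ is weakly lower semicontinuous on $\Sigma$. We claim
that
\begin{equation}\label{RE}
\RC\ge\EC-o(1)\ \text{ uniformly on }\KC,\qquad\RC(v)\le\EC(v)+o(1).
\end{equation}
Given this, the minimum of $\RC$ over $\KC$ is eventually attained at a
nonnegative interior point, which is a metastable state.

For $h<0$, Legendre's inequality bounds the fermionic part of $E$ from below by
$\nu_0\alpha N-\int P(\nu_0-\kappa V+b\rho)$. This equals $E_0$ when $b=0$.
For the upper bound we insert $n=(1-\delta)n_0+c(bNv^2)^{3/2}$, with
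$\delta\asymp b^{3/2}N^{1/2}$ fixed by the normalization. In both expressions
we use
\[
(A+B)^p\le A^p+B^p+C(A^{p-1}B+AB^{p-1}),\qquad A,B\ge0,
\]
with $p=5/2$ and $p=5/3$, respectively. The main term is
$-\int P(b\rho)=-\frac25\beta N\int|u|^5$. The cross terms are
$\lesssim\int[\nu_0^{3/2}b\rho+\nu_0(b\rho)^{3/2}]$, and the added trap energy
is $\lesssim(bN)^{3/2}$. All these errors are $O(b^{1/9}N)$.

For $h\ge0$ the lower bound follows from $h\rho n\ge0$. For the upper bound we
set $n_0$ to zero on the support of $v$ and restore its normalization with a
factor $1+O(N^{-1/2})$. This costs $O(N^{-1/2}E_0)=o(N)$.\hfill$\square$

For small $|\gamma|+\beta$ the set $\{H\le2\}$ is a well, with the oscillator
ground state as $v$. Applying (ii) to a sequence of supposed counterexamples
therefore shows that, for small $|g|$ and $b$,
\begin{equation}\label{easy}
N_-\gtrsim1/(|g|+b^{5/3}).
\end{equation}

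For a single nonlinearity we can locate the wells exactly. Let $\lambda_p$ be
the supremum of those $\lambda$ for which
$-\frac12\Delta u+Vu-\lambda u^p=\mu u$ has a positive normalized solution.
The cases $p=3$ and $p=4$ correspond to $(\gamma,\beta)=(-\lambda,0)$ and
$(0,\lambda)$. The first is the attractive condensate, for which
$\lambda_3/4\pi\approx0.575$ is known numerically \cite{Ruprecht}. We claim
that \emph{$\EC$ has a well for every $0\le\lambda<\lambda_p$.}

Take a solution $\psi$ for some $\lambda'>\lambda$. Its eigenvalue satisfies
$\mu<3/2$. Hirose and Ohta \cite{HO} proved that for $1<p<5$ and $\omega>-3$
the equation $-\Delta w+(\omega+r^2)w=w^p$ on $\mathbb R^3$ has exactly one
positive radial decaying solution. The quotient
\begin{equation}\label{quot}
[H(u)-\mu\|u\|_2^2]/\|u\|_{p+1}^2
\end{equation}
has a positive minimizer by compactness, and a multiple of it solves the same
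equation as $\psi$. So $\psi$ minimizes \eqref{quot}. In particular it
minimizes $\EC$ among normalized $u$ with $\|u\|_{p+1}=\|\psi\|_{p+1}$. Along
the dilations $\tau^{3/2}\psi(\tau x)$ the energy with coupling $\lambda'$ is
stationary at $\tau=1$, so the energy with coupling $\lambda$ has positive
slope there. A value of $\tau$ slightly below one gives $v$ with
$\EC(v)<\EC(\psi)$ and $\|v\|_{p+1}<\|\psi\|_{p+1}$. Hence
$\{\|u\|_{p+1}\le\|\psi\|_{p+1},\,H\le H_*\}$ is a well for large $H_*$.

We can now go through the combinations of signs. We start with bosons that
repel each other and attract the fermions.

\medskip
\noindent\textbf{Theorem 1.} \emph{Uniformly for all sufficiently small
$g\ge0$ and $b>0$,}
\begin{equation}\label{law}
N_\pm\asymp b^{-5/3}+(g/b^2)^6\min(1,g/b)^{1/2}.
\end{equation}
\emph{As $g,b\to0$,}
\begin{align}
N_\pm&\sim(\lambda_4/c)^{2/3}\,b^{-5/3}&&\text{if }g\ll b^{5/3},\label{I}\\
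N_\pm&\sim\NTF=K\,(2/3c)^5\,g^{13/2}b^{-25/2}&&\text{if }b^{5/3}\ll g\ll b,
\label{III}
\end{align}
\emph{where
$K=\frac{4\pi}3(\frac23)^{3/2}(534+324\sqrt3)/5005\approx0.499$.}

\medskip
\emph{Upper bound in \eqref{law}.} Let $g\le b$. The right side of \eqref{law}
then equals $b^{-5/3}(1+s^{13/2})=b^{-5/3}+k^6\xi^{1/2}$. For $\nu<\kappa/2$
the bound follows from \eqref{low}. Otherwise \eqref{high} bounds both
$\rho(1)$ and the number of bosons in $r<1$ by $Cb^{-5/3}(1+s^2)$. Equation
\eqref{tail} then gives $N\lesssim b^{-5/3}(1+s^2)(1+s^3)^{3/2}$, as required.

Now let $g\ge b$, so that $k\ge1/b\ge1/g$. If $e(1)\ge4E_c$, then
\eqref{core} and \eqref{D} give $\rho\lesssim1/(gr^2)$ for $r\le1$, and
\eqref{tail} gives $N\lesssim1/g$. If $e(1)<4E_c$, then $\nu\lesssim k^2$. For
$r\ge1$ we have $e(r)\le e(1)-\kappa(r^2-1)/2$, so the Fermi cloud has radius
$\lesssim k$. Integrating \eqref{nbound} gives $N\lesssim k^6$.

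\emph{Proof of \eqref{I}.} By the upper bound, $\beta$ is bounded along any
sequence of stationary states, and $\gamma\to0$. Part (i) of the lemma excludes
a limit $\beta_*>\lambda_4$. Part (ii) gives metastable states whenever
$\beta_*<\lambda_4$.

\emph{Lower bound in \eqref{law}.} For bounded $s$ this is \eqref{easy}. For
large $s$ we first show that a stationary state with $\max e<E_c$ is
metastable. Let $(\tilde\Phi,\tilde n)$ be a competitor and
$\delta\rho=\tilde\Phi^2-\Phi^2$. Legendre's inequality gives
\[
E[\tilde\Phi,\tilde n]-E[\Phi,n]\ge
\langle\tilde\Phi,(-\tfrac12\Delta+W-\mu)\tilde\Phi\rangle
+\int\Big[\frac g2\delta\rho^2-P(e+b\,\delta\rho)+P(e)+P'(e)\,b\,\delta\rho\Big].
\]
Since $P''\le g/b^2$ below $E_c$, the integrand is nonnegative unless
$e+b\,\delta\rho>E_c$. At such points $|\tilde\Phi-\Phi|$ is bounded away from
zero, so the integrand is at least $-C_1|\tilde\Phi-\Phi|^5$. By the spectral
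gap above $\mu$, the first term is at least $C_2H(\tilde\Phi-\Phi)$ for
$\tilde\Phi$ near $\Phi$. Here $C_1,C_2>0$ depend on the state. By Sobolev's
inequality the quadratic term dominates, so the state is metastable.

To construct such a state, replace $P$ by the function $\hat P$ that vanishes
for $e\le0$ and has $\hat P''=\min(P'',g/b^2)$. Replace $f$ by the Legendre
transform $\hat f\ge b^2n^2/2g$ of $\hat P$. The modified energy is at least
$H(\Phi)+\int[\kappa Vn+(g\rho-bn)^2/2g]$, so the direct method gives a
minimizer for every $N$. It solves \eqref{EL} with $n=\hat P'(e)$. It is again
radial and decreasing, and it obeys \eqref{shell}. If $e(0)<E_c$, it is a
metastable state of the original functional. We show that $e(0)\ge E_c$ forces
$N$ to be large.

Put $t=e/E_c$ and $\Lambda=\xi E_c\asymp s^3$. Eliminating $\rho$ in favor of
$e$ gives, for any solution of \eqref{EL},
\begin{equation}\label{WG}
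W-\mu=(1+\kappa\xi)V-\Lambda G(t)+\sigma,\qquad
G(t)=\tfrac13-t+\tfrac23t_+^{3/2},
\end{equation}
with the constant $\sigma=\Lambda/3-\xi\nu-\mu$. The function $G$ is
nonnegative and decreases to zero at $t=1$. For the modified problem $G(t)$ is
replaced by $\hat G(t)=G(\min(t,1))$. At the maximum of $\Phi$ we have
$W(0)\le\mu$. So $t(0)\ge1$ implies $\sigma\le0$, and \eqref{shell} with $d=1$
gives
\begin{equation}\label{profile}
\Lambda\hat G(t(r))\le\pi^2/2+(1+\kappa\xi)V(r+1)\qquad\text{for all }r .
\end{equation}
For large $s$ the ratio $\Lambda/(1+\kappa\xi)\asymp k^2\min(1,\xi)$ is large.
Hence $e\ge E_c/2$ in a ball of radius $\asymp k\min(1,\xi)^{1/2}$. For
$\xi\ge1$ this ball contains $\gtrsim k^6$ fermions. For $\xi\le1$ we use
\begin{equation}\label{numod}
\alpha N\ge\int\hat P'(\nu-\kappa V)\gtrsim\min(\nu_+,E_c)^3 .
\end{equation}
Either $N\gtrsim k^6$, or $\nu<E_c/4$. In the second case
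$b\rho\ge e-\nu\ge E_c/4$ in the ball, which then contains
$\gtrsim k^5\xi^{3/2}/b=k^6\xi^{1/2}$ bosons. This completes the proof of
\eqref{law}.

\emph{Proof of \eqref{III}.} Now $\Lambda\to\infty$ and $\xi\to0$. By
\eqref{law} we may assume $N\lesssim\NTF\ll k^6$. Put $r=\sqrt{2\Lambda}\,z$
and $q=b\rho/E_c$. Define $t_*(z)\in[0,1]$ by $G(t_*)=z^2$ for $z^2\le1/3$, and
put $t_*=0$ beyond. Then
\[
N=\frac{E_c}b(2\Lambda)^{3/2}\int q\,d^3z,\qquad
\int t_*\,d^3z=\frac{4\pi}3\int_0^1G^{3/2}dt
=\frac{4\pi}{3^{5/2}}\,\frac{534+324\sqrt3}{5005}.
\]
The last integral follows from $G=(1-\sqrt t)^2(1+2\sqrt t)/3$. Thus $q=t_*$
corresponds to $N=\NTF$.

Suppose the modified minimizer has $t(0)\ge1$. Equation \eqref{numod} gives
$\nu_+=o(E_c)$, so $q\ge t-o(1)$. Equation \eqref{profile} gives
$\liminf t\ge t_*$ for $z^2<1/3$. By Fatou's lemma $N\ge(1-o(1))\NTF$, which is
the lower bound on $N_-$.

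Conversely, take any stationary states with $N\ge\NTF$. By \eqref{low} we have
$\kappa/2\le\nu\le\nu_0=o(E_c)$, so $t-q\to0$ locally uniformly in $z$. By
\eqref{high} the ball $r<1$ contains $o(\NTF)$ bosons, and $q\lesssim1$ outside
it. By \eqref{tail} the tail of $q$ beyond a fixed value of $z$ is negligible.
Since $q$ is monotone, a subsequence converges almost everywhere to some
$q_*$, and the integrals converge as well. The core bound \eqref{core} reads
\[
\Lambda^2z^2q\,(t_+^{1/2}-1)\lesssim1 ,
\]
which forces $q_*\le1$. Equation \eqref{shell} on the unit ball, together with
\eqref{WG} and $G\ge0$, gives $\sigma\ge-C$. Therefore
\[
\Delta_z\sqrt q\ge4\Lambda^2\,[z^2-G(t)-C/\Lambda]\sqrt q .
\]
Divide by $\Lambda^2$ and integrate against a nonnegative test function
supported away from the origin. The left side tends to zero, so
$z^2\le G(q_*)$ almost everywhere on $\{q_*>0\}$. Since $q_*\le1$, this means
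$q_*\le t_*$. Hence $N\le(1+o(1))\NTF$.\hfill$\square$

The constant $\lambda_4$ can be enclosed without solving the differential
equation. Let $\psi$ be a solution with kinetic energy $T=3\zeta/4$ and trap
energy $U$. The uncertainty relation gives $U\ge3/(4\zeta)$. So the Gaussian
$\phi_\zeta=(\zeta/\pi)^{3/4}\exp(-\zeta r^2/2)$ has
$H(\phi_\zeta)\le H(\psi)$. Since $\psi$ minimizes \eqref{quot}, it follows
that $\int\psi^5\ge\int\phi_\zeta^5=(2/5)^{3/2}(\zeta/\pi)^{9/4}$. The virial
identity $T-U=\frac9{10}\lambda\int\psi^5$ then yields
\[
\lambda_4\le\tfrac56(\tfrac52)^{3/2}\pi^{9/4}
\max_\zeta(\zeta^{-5/4}-\zeta^{-13/4})<14.66 .
\]
For a lower bound take $\KC=\{T\le15/8,\,H\le H_*\}$. On $T=15/8$ we have
$H\ge2.175$. H\"older's inequality and the sharp Sobolev inequality
$\|\nabla u\|_2^2\ge3(\pi/2)^{4/3}\|u\|_6^2$ \cite{Talenti} give
$\int|u|^5\le\|u\|_6^{9/2}<0.427$ there. For $\lambda=4.1$ this implies
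$\EC>1.474$, whereas $\EC(\phi_1)<1.469$. So $\KC$ is a well. Its minimizer
solves \eqref{limit}, and $\lambda_4\ge4.1$.

For the symmetric mixture the two sharp laws therefore read
\begin{equation}\label{sym}
N_\pm\sim\frac{C_0}{|\aBF|^{5/3}}\quad\text{with }0.28<C_0<0.67,
\qquad\text{and}\qquad
N_\pm\sim C_1^*\,\frac{\aB^{13/2}}{|\aBF|^{25/2}}\quad
\text{with }C_1^*\approx0.0671 .
\end{equation}
The exponent $5/3$ replaces the fitted $1.78$. It arises because the mean field
$b\rho\asymp N^{2/5}$ exceeds the Fermi energy $\nu_0\asymp N^{1/3}$. The
fermions respond nonlinearly and follow $\rho^{3/2}$, so an expansion in
$b\rho/\nu_0$ cannot give the limit. The two terms of the fit \eqref{fit} cross
at $\aB\propto|\aBF|^{1.66}$, close to the exact crossover
$\aB\propto|\aBF|^{5/3}$.

The exponents of the second law are implicit in the Gaussian estimate of
Karpiuk \emph{et al.} \cite{Karpiuk}. In this limit their formula has the
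coefficient $24^5/15^6\approx0.70$, about ten times the exact one. The value
$\NTF$ is what the local stability criterion of
Refs.~\cite{Molmer,Viverit} suggests. Theorem~1 proves that it is the threshold
of the full functional, and that it fails for $\aB\ll|\aBF|^{5/3}$. According
to \eqref{law}, the exponent $12$ at fixed $\aB$ requires
$\aB\gtrsim|\aBF|$. Since $e=E_c$ corresponds to
$k_{\text F}|\aBF|=\pi\aB/2|\aBF|$, that regime is also the one in which the
gas is no longer dilute at the point of collapse.

The second combination is that of two attractive interactions.

\medskip
\noindent\textbf{Theorem 2.} \emph{Uniformly for all sufficiently small
$-g>0$ and $b>0$,}
\begin{equation}\label{law2}
N_\pm\asymp1/(|g|+b^{5/3}).
\end{equation}
\emph{As $g,b\to0$, Eq.~\eqref{I} holds if $|g|\ll b^{5/3}$, and
$N_\pm\sim\lambda_3/|g|$ if $|g|\gg b^{5/3}$.}

\medskip
\emph{Proof.} The lower bound is \eqref{easy}. For $\nu<\kappa/2$ the upper
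bound follows from \eqref{low}. For $\nu\ge\kappa/2$, Eqs.~\eqref{core} and
\eqref{high} give $\rho\lesssim\min(|g|^{-1},b^{-5/3})\,r^{-2}$ for $r\le1$,
and \eqref{tail} gives the upper bound. Hence $\gamma$ and $\beta$ are bounded
along any sequence of stationary states. In the first limit $\gamma\to0$, and
in the second $\beta\to0$. The two parts of the lemma place the threshold at
$\beta=\lambda_4$ and at $-\gamma=\lambda_3$, respectively.\hfill$\square$

This confirms the form $0.575/(|\aB|+2.03|\aBF|^{1.78})$ proposed in
Ref.~\cite{RF}, up to constant factors and with the exponent changed to $5/3$.

The last combination consists of attractive bosons that repel the fermions, as
in the ${}^6$Li/${}^7$Li experiments \cite{exp}.

\medskip
\noindent\textbf{Theorem 3.} \emph{Let $g\to0$ from below. Uniformly in
$0\le h\le1$ we have $N_-\ge(1-o(1))\lambda_3/|g|$, and every stationary state
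with $hN^{1/6}\le\eta$ has $N\le(1+o(1))\lambda_3/|g|$. In particular,
$N_-\sim\lambda_3/|g|$ if $h\ll|g|^{1/6}$.}

\medskip
\emph{Proof.} Suppose $N|g|\to\lambda<\lambda_3$. If $N\to\infty$, part (ii)
of the lemma gives metastable states. If $N$ stays bounded, we use
$\RC\ge\EC$ and the trial density $n_0$, which gives
$\RC(\phi_1)\le3/2+O(hN^{1/2})$. Since $\gamma\to0$, the minimum of $\RC$ over
$\{H\le H_*\}$ is then interior for a large fixed $H_*$. For the upper bound,
\eqref{core} and \eqref{tail} give $N|g|\lesssim1$, and part (i) excludes every
limit above $\lambda_3$.\hfill$\square$

The fit $(0.575-0.230\,\aBF^{0.333})/|\aB|$ of Ref.~\cite{RF} lowers the
threshold by a fraction that does not depend on $\aB$. Theorem~3 shows that no
such reduction survives as $\aB\to0$. The condition $hN^{1/6}\le\eta$ in the
upper bound is the diluteness condition that $k_{\text F}\aBF$ be small.

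To summarize, Eqs.~\eqref{law} and \eqref{law2} give the critical particle
number for boson-fermion attraction up to constant factors, for every ratio of
the two small scattering lengths. In the three regimes with an exact
coefficient, the first loss of metastability and the disappearance of the last
stationary state coincide asymptotically, and neither depends on $\alpha$ or
$\kappa$.

We have not determined the coefficient for $\aB\gtrsim|\aBF|$ or in the
crossover $|\aB|\asymp|\aBF|^{5/3}$. In the crossover the lemma brackets
$b^{5/3}N_\pm$ between two thresholds of Eq.~\eqref{limit} that depend only on
$s$ and $c$, but we have not shown that these two agree. All statements concern
the mean-field functional in spherical traps. The approach to the limit can be
slow, since the small parameter in \eqref{bn} is
$b^{1/9}\asymp N^{-1/15}$ at the threshold \eqref{I}. The numerical fits
therefore remain useful within the range for which they were made.

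\end{document}
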